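\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\prt}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Pinned billiard balls]{A nearly exponential bound for collisions of pinned billiard balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinned balls stay in place, while their pseudo-velocities are updated by the law of elastic collision in an arbitrarily prescribed order. We prove that $n$ pinned balls in a space of fixed dimension undergo at most $\exp(O(n\log\log n))$ collisions. The best earlier bound was $\exp(O(n\log n))$, and there are examples with exponentially many collisions. If the contacts form a tree, we obtain the bound $2^{40n}$ in every dimension, which is optimal up to the constant in the exponent.
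\end{abstract}

\maketitle

\section{Introduction}\label{intro}

How many elastic collisions can occur among $n$ identical balls in the whole Euclidean space? We study this question for the model of pinned balls introduced by Athreya, Burdzy and Duarte \cite{ABD}. Earlier results are discussed in Section \ref{review}.

\subsection{Pinned balls}
Fix $n$ nonoverlapping unit balls in $\R^d$ and attach a vector, called a pseudo-velocity, to each of them. Pairs of touching balls are selected one after another, in any order. If the pseudo-velocities of the selected balls would drive them into each other, they are changed as in an elastic collision of equal masses, and we count one collision. The centers never move.

Let $\tau_d$ be the kissing number in $\R^d$. Our main result is the following.

\begin{theorem}\label{main}
For every $d\geq2$ there is $n_0(d)$ such that a system of $n\geq n_0(d)$ pinned balls in $\R^d$ has at most
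\[
(\log n)^{110\,\tau_d n}
\]
collisions, for all positions, all initial pseudo-velocities and all orders of collisions.
\end{theorem}

The known lower bound is $2^{\lfloor n/2\rfloor}$, so the theorem determines the logarithm of the maximal number of collisions up to a factor of order $\log\log n$. One would like to know whether this factor can be removed. We do not settle that in general. We do remove it for trees, the class of configurations that supplies the lower bound.

\begin{theorem}\label{main2}
If the graph of contacts of $n$ pinned balls in $\R^d$ has no cycles, then there are at most $2^{40n}$ collisions.
\end{theorem}

\subsection{Stresses}
A pair of balls with a large normal relative velocity cannot collide until that velocity has changed substantially. This fact underlies the inductions in \cite{ABD,BD}. They split the evolution into polynomially many phases, in each of which one contact is idle, and so they lose a power of $n$ per contact. We show that on average a power of $\log n$ is enough.

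The impulses exchanged over a time interval form a nonnegative stress on the contacts. We construct a monotone functional of the set of active contacts, of total size $O(n)$, whose decrease pays for phases in which this stress is large. A small stress has few branching points, so it runs mostly along long straight chains of balls. A disturbance can travel along such a chain only by cutting it, and the functional pays for that too.

Several tools are borrowed. The square function in Section \ref{junc} uses the dyadic decomposition of Rademacher and Menshov (see \cite{KS}). The count of branching points is a stable version of Maxwell's reciprocal figures \cite{Max}, or equivalently of the concavity of the Airy function of a net under compression (see \cite{AMMS}). A related count of strong collisions of moving balls is due to Serre \cite{Ser}. Lemma \ref{spread} uses the notion of a spread family from work on sunflowers \cite{ALWZ}, and a random subset argument in the spirit of \cite{KT}. All the versions that we need are proved below.

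\subsection{Collision bounds---historical review}\label{review}
Vaserstein \cite{Vas} showed that finitely many moving balls collide finitely many times. Burago, Ferleger and Kononenko \cite{BFK} found a uniform bound, equal to $\exp(O(n^2\log n))$ for identical balls. Burdzy \cite{Bur} lowered it to $\exp(O(n\log n))$ in each fixed dimension.

For pinned balls, the main theorem of \cite{ABD} gives the bound
\[
\left(2^{21/2}dn^5/\alpha\right)^{\tau_dn/2-1},
\]
where $\alpha>0$ depends on the configuration and can be arbitrarily small. For trees, the bound stated there is $(2^{17/2}dn^6)^{\tau_dn/2-1}$. Burdzy and Duarte \cite{BD} eliminated $\alpha$. Their bound, the best that we know of, is
\begin{equation}\label{bdbound}
2^{16l-27}\,n^{(15l-27)/2},\qquad l=\tfrac12n\min(\tau_d,n).
\end{equation}
Its logarithm has order $n\log n$ when $d$ is fixed.

Burago and Ivanov \cite{BI} constructed $n$ moving balls in $\R^3$ with at least $2^{\lfloor n/2\rfloor}$ collisions, and Qiu \cite{Qiu} recently did the same in the plane. Both constructions start from a billiard trajectory in the tangent cone at a configuration of touching balls. They therefore apply to pinned balls as well; see Corollary \ref{cor}.

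\subsection{Organization of the paper}
Section \ref{prelim} defines the model and gives an elementary bound which already improves \eqref{bdbound} for all $n\geq 3$. Theorem \ref{main2} is proved in Section \ref{trees}. Section \ref{junc} deals with the geometry of stresses, and Section \ref{func} with the monotone functional. Theorem \ref{main} is restated and proved in Section \ref{count}, which ends with a corollary and open problems.

\section{Pinned balls: preliminaries}\label{prelim}

Let $d\geq2$ and $n\geq3$. The centers $x_1,\dots,x_n\in\R^d$ satisfy $|x_i-x_j|\geq2$ for $i\neq j$. An unordered pair $e=(i,j)$ with $|x_i-x_j|=2$ is an \emph{edge}, and $\calE$ is the set of all edges. For an edge $(i,j)$ put $\nu_{ij}=(x_j-x_i)/2$. Let $z_e\in\R^{nd}$ be the unit vector defined by
\[
z_e\cdot v=(v_j-v_i)\cdot\nu_{ij}/\sqrt2,\qquad v=(v_1,\dots,v_n)\in\R^{nd}.
\]
Selecting $e$ has no effect if $z_e\cdot v\geq0$. Otherwise $v$ is replaced by $v-2(z_e\cdot v)z_e$. This is the folding of \cite{ABD}.

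We discard the selections that have no effect. An \emph{evolution with $N$ collisions} is thus a sequence $v(0),\dots,v(N)$, together with edges $\gamma_1,\dots,\gamma_N$, such that
\[
v(t)=v(t-1)+a_tz_{\gamma_t},\qquad a_t=-2\,z_{\gamma_t}\cdot v(t-1)>0 .
\]
We say that $\gamma_t$ \emph{fires} at step $t$ with \emph{impulse} $a_t$. The norm $|v(t)|$ is constant. We write $y_e(t)=z_e\cdot v(t)$.

Time intervals are sets of integers. The \emph{steps} of $[s,t]$ are $s+1,\dots,t$, and an edge fires in $[s,t]$ if it fires at one of these steps.

\subsection{Impulses}
A \emph{stress} is a vector $\omega\in[0,\infty)^{\calE}$. Its \emph{resultant} is $u=\sum_e\omega_ez_e$, so that
\begin{equation}\label{balance}
\sqrt2\,u_j=\sum_{i:(i,j)\in\calE}\omega_{ij}\nu_{ij}.
\end{equation}
Let $\omega_e(s,t)$ be the total impulse of $e$ in $[s,t]$. Then $\omega(s,t)$ is a stress with resultant $v(t)-v(s)$.

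\begin{lemma}\label{basic}
Let $s<t$, $\omega=\omega(s,t)$, $u=v(t)-v(s)$ and $\Omega=\sum_e\omega_e$. Then
\begin{equation}\label{energy}
|u|^2=-2\sum_e\omega_ey_e(s)=2\sum_e\omega_ey_e(t).
\end{equation}
If $A$ is the set of edges that fire in $[s,t]$ and $p(r)=\max_{e\in A}|y_e(r)|$, then
\begin{equation}\label{scale}
\Omega/(8n^3)\leq p(r)\leq\Omega,\qquad r\in[s,t].
\end{equation}
\end{lemma}

\begin{proof}
Since $|v(s)|=|v(t)|$, we have $|u|^2=-2u\cdot v(s)=2u\cdot v(t)$, which is \eqref{energy}.

Next we use the monotone functional of \cite{Vas,ABD}. Choose a ball in each component of the graph, and let $w_i=(x_i-x_k)/\sqrt2$, where $k$ is the chosen ball in the component of $i$. Then $z_e\cdot w=1$ for all $e$, and $|w|^2\leq2n^3$. Let $\Omega'$ and $u'$ be the total impulse and the resultant for either of the intervals $[s,r]$, $[r,t]$. By \eqref{energy},
\[
(\Omega')^2=(u'\cdot w)^2\leq2n^3|u'|^2\leq4n^3\Omega'p(r).
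\]
Hence $\Omega\leq8n^3p(r)$. Finally, $y_e$ changes sign when $e$ fires, and its total variation on $[s,t]$ is at most $\Omega$. So $p(r)\leq\Omega$.
\end{proof}

\begin{lemma}\label{cover}
Let $a>0$.

(i) If the steps of an interval have nonnegative weights with sum at most $b$, then the interval can be partitioned into at most $1+b/a$ intervals, in each of which the steps have total weight less than $a$.

(ii) Suppose that $|y_e|\geq a$ at some point of an interval $I$, and that the total variation of $y_e$ on $I$ is less than $a$. Then $e$ does not fire in $I$. The assumption on the variation holds if the total impulse in $I$ is less than $a$.
\end{lemma}

\begin{proof}
For (i), divide the partial sums of the weights by $a$ and take the level sets of the integer part. In (ii), $y_e$ does not change sign on $I$.
\end{proof}

\begin{proposition}\label{crude}
Every evolution satisfies $N<(8n^3+1)^{|\calE|}$.
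\end{proposition}

\begin{proof}
We claim that an interval in which at most $k$ distinct edges fire has at most $(8n^3+1)^k$ elements. This is clear for $k=0$. For $k\geq1$, apply Lemma \ref{cover} (i) to the impulses, with $a=\Omega/(8n^3)$. By \eqref{scale} and Lemma \ref{cover} (ii), at most $k-1$ edges fire in each piece. The claim follows by induction.
\end{proof}

\subsection{Kissing number and straight walks}\label{kiss}
Each ball has at most $\tau_d$ neighbors, so $|\calE|\leq\tau_dn/2$. If $j\neq k$ are neighbors of $i$, then $|\nu_{ij}-\nu_{ik}|\geq1$, that is, $\nu_{ij}\cdot\nu_{ik}\leq1/2$. Three unit vectors cannot have all their scalar products below $-1/2$. Hence any three edges at a ball include two whose directions $\nu,\nu'$ satisfy
\begin{equation}\label{angle}
|\nu\cdot\nu'|\leq1/2 .
\end{equation}

A walk $i_0,i_1,\dots,i_k$ in the graph is \emph{straight} if the directions $\nu_{i_ji_{j+1}}$ of any two consecutive steps are at distance less than $1/2$. The reversal of a straight walk is straight. A straight walk is determined by its first step and its length. So at most $\tau_d$ straight walks of a given length start at a given ball.

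\section{Trees}\label{trees}

Theorem \ref{main2} is a consequence of the next statement.

\begin{theorem}\label{tree}
If all edges that fire belong to a forest with $m$ edges, then $N\leq D^m$, where $D=2^{40}$.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Different components evolve independently and their collision counts add. So we may assume that the forest is a tree with edge set $E$, and that $N\geq1$. Projecting $v(t)$ on the span of $\{z_e:e\in E\}$ does not change $y_e$ for $e\in E$. After doing so and rescaling, we have $|v(t)|=1$.

Let $k(e)$ be the number of vertices below $e$, i.e., separated from the root by $e$. We choose the root at a centroid, so that $k(e)\leq(m+1)/2$ for all $e$.

\emph{Step 1}. Let $\xi=\sum_{e\in E}J_ez_e$ with $J_e\in\R$. The sum of $\xi_i$ over the vertices below $e$ has norm $|J_e|/\sqrt2$. So $J_e^2\leq2k(e)\sum_{i\text{ below }e}|\xi_i|^2$. The numbers $k(e)$ along a path to the root are distinct, and therefore
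\begin{equation}\label{hardy}
\sum_eJ_e^2/k(e)^3\leq2|\xi|^2\sum_{k\geq1}k^{-2}\leq4|\xi|^2 .
\end{equation}
Let $A$ be the edge set of a subtree containing the root. Define $k_A(e)$ relative to this subtree, and let $P_A$ be the orthogonal projection on the span of $\{z_e:e\in A\}$. If $P_Av(t)=\sum_{e\in A}J_ez_e$, then $|P_Av(t)|^2=\sum_{e\in A}J_ey_e(t)$. The Cauchy--Schwarz inequality and \eqref{hardy} for the subtree give
\begin{equation}\label{dual}
|P_Av(t)|^2\leq4\sum_{e\in A}k_A(e)^3y_e(t)^2 .
\end{equation}

\emph{Step 2}. For such an $A$, let $\prt A$ be the set of edges of $E\setminus A$ with an endpoint in the subtree. Put $h=m-|A|$ and $\delta=32^{-h}$. Call $A$ admissible at time $t$ if $|y_e(t)|\geq\delta$ for all $e\in\prt A$. The set $E$ is admissible. We claim that a minimal admissible $A$ satisfies
\begin{equation}\label{gap}
|P_Av(t)|\leq\delta/8 .
\end{equation}
Otherwise the sum in \eqref{dual} exceeds $\delta^2/256$. Since $\sum_j(32j)^{-2}<1/256$, for some $j\geq1$ there are $j$ edges $e\in A$ with $k_A(e)^{3/2}|y_e(t)|\geq\delta/(32j)$. Delete them and everything below them, and let $g$ be the number of edges deleted. Then $g\geq j$, and each of the $j$ edges satisfies $g\geq k_A(e)$. Hence they satisfy $|y_e(t)|\geq\delta/(32g^{5/2})\geq32^{-h-g}$. The smaller subtree is admissible, a contradiction. As $|v(t)|=1$, \eqref{gap} also shows that $h\geq1$.

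\emph{Step 3}. We divide the evolution into consecutive phases. For a phase starting at $t$, choose a minimal admissible $A$. The phase ends at the first $t'$ for which the total impulse of $E\setminus A$ in $[t,t']$ is at least $\delta/2$. If there is no such time, it ends at $t'=N$ and is called incomplete.

No edge of $\prt A$ fires in $[t,t'-1]$. Indeed, suppose that the first such firing is that of $e$ at step $r<t'$. Edges outside $A\cup\prt A$ share no vertex with edges of $A$. So $|P_Av|$ is constant on $[t,r-1]$, and by \eqref{gap} the firings in $A$ contribute a vector of norm at most $\delta/4$ to $v(r-1)-v(t)$. The other firings contribute less than $\delta/2$. Thus $|y_e(r-1)|>\delta/4$ and $a_r>\delta/2$. The phase would have ended by time $r$, a contradiction.

The forest $E\setminus\prt A$ consists of $A$ and at most $h$ other components, each with at most $m/2\leq m-h/2$ edges. By induction, the phase has at most
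\[
1+D^{m-h}+hD^{m-h/2}\leq(h+2)D^{m-h/2}
\]
collisions.

In a complete phase, one of the $h$ edges $e\notin A$ has total impulse at least $\delta/(2h)$, and $k(e)\leq h$. By \eqref{hardy}, $\sum_e\omega_e(0,N)^2/k(e)^3\leq16$. The square of a sum of nonnegative numbers is at least the sum of their squares. So there are at most $64h^52^{10h}$ complete phases with a given $h$. At most one phase is incomplete, and we conclude that
\[
N\leq D^m\sum_{h\geq1}65h^5(h+2)2^{-10h}\leq D^m.\qedhere
\]
\end{proof}

\section{Junctions of stresses}\label{junc}

In the rest of the paper, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. We assume that $n$ is large in terms of $d$, and we set
\[
\lambda=\log n,\qquad\ell=\lceil\lambda^8\rceil,\qquad\beta=\lambda^{-12},\qquad L=2\lceil\lambda^{19}\rceil,\qquad R=\lambda^{109}.
\]

We identify an edge with the segment joining its two centers. The letter $\Pi$ denotes any of the projections of $\R^d$ on a coordinate plane. After a generic rotation, no difference $x_i-x_j$ with $i\ne j$ has a zero coordinate, and every $\Pi$ maps noncollinear triples of centers to noncollinear triples. In particular, the projections of two distinct edges have at most one common point.

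For $a,b\in\R^2$ write $a\wedge b=a^{(1)}b^{(2)}-a^{(2)}b^{(1)}$. Let $\theta_k=(\cos(k\pi/L),\sin(k\pi/L))$ for integers $|k|\leq L/2$.

\begin{definition}
For $|k|<L/2$, a \emph{$(\Pi,k)$-box} is a set of the form
\[
Q=\{i:(\Pi x_i)^{(1)}\in I,\ \theta_k\wedge\Pi x_i\in I'\},
\]
where $I,I'\subset\R$ are intervals, possibly unbounded. It is \emph{rectangular} if $k=0$. For $u\in\R^{nd}$, put $u(Q)=\sum_{i\in Q}u_i$.
\end{definition}

\begin{lemma}\label{square}
There is a nonnegative quadratic form $q$ on $\R^{nd}$ with $\tr q\leq Cn\lambda^2$ and the following properties.

(i) For every rectangular box, $|u(Q)|^2\leq C\lambda^2q(u)$.

(ii) For every family of disjoint boxes, $\sum_j|u(Q_j)|^2\leq C\lambda^2Lq(u)$.
\end{lemma}

\begin{proof}
Fix $\Pi$ and $k$. Rank the balls according to each of the two linear functions in the definition, breaking ties arbitrarily. A dyadic box is obtained by restricting each rank to a dyadic subinterval of $[0,2^{\lceil\log_2n\rceil})$. Let $q_{\Pi,k}(u)$ be the sum of $|u(Q)|^2$ over all these choices. Each ball is counted at most $C\lambda^2$ times, so $\tr q_{\Pi,k}\leq Cn\lambda^2$.

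Every $(\Pi,k)$-box is a disjoint union of at most $C\lambda^2$ nonempty dyadic boxes. By the Cauchy--Schwarz inequality, disjoint $(\Pi,k)$-boxes satisfy $\sum_j|u(Q_j)|^2\leq C\lambda^2q_{\Pi,k}(u)$. Now take $q=\sum_\Pi\big(q_{\Pi,0}+L^{-1}\sum_kq_{\Pi,k}\big)$.
\end{proof}

Let $\omega$ be a stress with resultant $u$, and let $F$ be the maximum of $|u(Q)|$ over rectangular boxes. Consider a hyperplane that is orthogonal to the $b$-th axis and contains no center. The balls on one side of it form a rectangular box. Summing \eqref{balance} over them gives
\begin{equation}\label{flux}
\sum_{(i,j)\text{ crossing the hyperplane}}\omega_{ij}|\nu^{(b)}_{ij}|/\sqrt2\leq F\leq C\lambda\sqrt{q(u)} .
\end{equation}
Every unit vector has a coordinate of size at least $d^{-1/2}$, so
\begin{equation}\label{maxstress}
\max_e\omega_e\leq C\lambda\sqrt{q(u)} .
\end{equation}

Call an edge \emph{heavy} if $\omega_e>\beta$. A \emph{junction} is a ball with at least three heavy edges.

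\begin{proposition}\label{few}
If the resultant of a stress satisfies $q(u)\leq C\lambda^{10}$, then there are at most $C'\lambda^{93}$ junctions, where $C'$ depends only on $C$ and $d$.
\end{proposition}

\begin{proof}
By \eqref{flux}, $F\leq C\lambda^6$. By \eqref{angle}, every junction has two heavy edges whose directions satisfy $\sum_\Pi(\Pi\nu\wedge\Pi\nu')^2=1-(\nu\cdot\nu')^2\geq3/4$. So it is enough to fix $\Pi$ and count the junctions having two heavy edges with
\begin{equation}\label{wedge}
|\Pi\nu\wedge\Pi\nu'|\geq c .
\end{equation}
From now on we work in this plane. Centers and edges stand for their projections, and all boxes refer to $\Pi$.

\emph{Step 1}. For $e=(i,j)$ with $i$ to the left of $j$, let $\sigma_e=\omega_e\Pi\nu_{ij}/\sqrt2$. For a point $x$ that lies on no edge and on no vertical line through a center, define
\[
M(x)=\sum_{e\text{ passing below }x}\sigma_e .
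\]
This function is locally constant on an open dense set.

Consider a region whose boundary is a broken line that avoids the centers and crosses edges transversally, and let $Q$ be the set of centers in it. By \eqref{balance}, $\Pi u(Q)$ is the sum of the vectors $\pm\sigma_e$ over all crossings of the boundary, each signed so that it points into the region. An edge with both ends inside or both ends outside contributes zero in total. We call this the balance identity.

By \eqref{flux}, $0\leq M^{(1)}(x)\leq F$. Apply the balance identity to the quadrant below and to the right of a generic point $x$. Its vertical side contributes $M(x)$. By \eqref{flux}, the second coordinate of the contribution of its horizontal side has size at most $F$. Hence $|M^{(2)}(x)|\leq2F$, and
\begin{equation}\label{Mbound}
|M(x)|\leq3F\leq C\lambda^6 .
\end{equation}

\emph{Step 2}. Call a box large if $|u(Q)|>\lambda^{-13}$. To each large box assign the smallest closed interval containing the abscissas of its centers. By Lemma \ref{square} (ii), any disjoint family of these intervals has at most $C\lambda^{2+19+10+26}=C\lambda^{57}$ members. So at most $C\lambda^{57}$ points suffice to meet all the intervals: repeatedly choose the leftmost right endpoint among the intervals not yet met.

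The vertical lines through these points contain at most $C\lambda^{57}$ centers. They cut the plane into at most $C\lambda^{57}$ open strips, and no strip contains a large box.

\emph{Step 3}. Let $x\neq x'$ be points of one strip at which $M$ is defined, and let $\theta=(x'-x)/|x'-x|$. We claim that
\begin{equation}\label{monotone}
\theta\wedge(M(x')-M(x))\leq C\lambda^{-13}.
\end{equation}

First suppose that $\theta=\theta_k$ with $|k|<L/2$, and that the segment $[x,x']$ is in general position. The centers below it form a box $Q$ which is not large. The balance identity reads $\Pi u(Q)=M(x)-M(x')+\sigma$, where $\sigma$ is a sum of vectors crossing the segment downwards. Since $\theta\wedge\sigma\leq0$, the left side of \eqref{monotone} is at most $\lambda^{-13}$. If $\theta$ is vertical, the left side is at most $0$, because every $\sigma_e$ has a nonnegative first coordinate.

In general we may assume, by symmetry, that $x'$ is to the right of $x$. Join $x$ to $x'$ by two segments with consecutive directions $\theta_k,\theta_{k+1}$, both within $\pi/L$ of $\theta$. This path stays in the strip. Since $M$ is locally constant, we may perturb $x$ and $x'$ to put the path in general position. Add the inequalities for the two segments. By \eqref{Mbound}, replacing $\theta_k$ and $\theta_{k+1}$ by $\theta$ costs at most $C\lambda^6/L\leq C\lambda^{-13}$. This proves \eqref{monotone}.

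\emph{Step 4}. Let $i$ be a junction in a strip, with heavy edges $e,f$ satisfying \eqref{wedge}. Choose four points very close to $i$, namely two just above and just below a generic point of $e$, and two placed similarly for $f$. The values of $M$ at the first pair differ by $\sigma_e$, and those at the second pair differ by $\sigma_f$. Let $\xi_i$ be the average of the four values.

For any unit vector $\theta$, we have $|\Pi\nu\wedge\Pi\nu'|\leq|\theta\wedge\Pi\nu|+|\theta\wedge\Pi\nu'|$. So the four values of $\theta\wedge M$ have range at least $c\beta$. One of them is therefore at most $\theta\wedge\xi_i-c\beta/4$, and one is at least $\theta\wedge\xi_i+c\beta/4$.

Let $j$ be another such junction in the same strip, and let $\theta$ be the direction from $i$ to $j$. Take the point $x$ near $i$ with the smallest value of $\theta\wedge M$, and the point $x'$ near $j$ with the largest. If the points were chosen close enough to their junctions, the direction of $x'-x$ is within $1/L$ of $\theta$. By \eqref{Mbound} and \eqref{monotone},
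\[
\theta\wedge(\xi_j-\xi_i)\leq C\lambda^{-13}-c\beta/2\leq-c\beta/4 .
\]
The points $\xi_i$ for one strip are thus $(c\beta/4)$-separated in a disc of radius $C\lambda^6$. There are at most $C\lambda^{36}$ of them. Summing over the strips completes the proof.
\end{proof}

\section{A monotone functional of edge sets}\label{func}

The vectors $z_e$ may be linearly dependent, so we regularize them. Let $(\mathbf e_e)$ be the standard basis of $\R^\calE$, and put
\[
\wh z_e=(z_e,n^{-10}\mathbf e_e)\in\R^{nd}\oplus\R^{\calE}.
\]
We extend $q$ to this space by ignoring the second component. For $A\subset\calE$, let $V_A$ and $G_A$ be the span and the Gram matrix of $\{\wh z_e:e\in A\}$, with $\det G_\emptyset=1$. All eigenvalues of $G_A$ are at least $n^{-20}$. For $e\notin A$,
\begin{equation}\label{pivot}
\det G_{A\cup\{e\}}/\det G_A=\dist(\wh z_e,V_A)^2\in[n^{-20},2].
\end{equation}
For $S\subset A$, let $W(A,S)$ be the orthogonal complement of $V_{A\setminus S}$ in $V_A$. It is spanned by the vectors indexed by $S$ in the basis of $V_A$ dual to $(\wh z_e)_{e\in A}$.

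Let $X\subset\calE$ be a random set containing each edge independently with probability $\lambda^{-3}$, and put
\[
\psi_X(A)=\log\frac{\det G_{A\setminus X}}{\det G_A}+|A\cap X|\log2 .
\]
We define $\Psi=\Psi_1+\Psi_2+\Psi_3$, where
\begin{align*}
\Psi_1(A)&=\lambda^{-2}\tr(q|_{V_A}),\\
\Psi_2(A)&=\lambda^2\,\E\psi_X(A),\\
\Psi_3(A)&=\text{the number of straight walks of length $\ell$ with all edges in $A$}.
\end{align*}

\begin{lemma}\label{psi}
The functions $\psi_X,\Psi_1,\Psi_2,\Psi_3$ vanish at $\emptyset$ and are nondecreasing with respect to inclusion. Moreover, $\Psi(\calE)\leq Cn$.
\end{lemma}

\begin{proof}
For $\Psi_1$ and $\Psi_3$ this follows from Lemma \ref{square} and Section \ref{kiss}. By \eqref{pivot}, adding an edge $e\notin X$ to $A$ increases $\psi_X$ by
\[
2\log\big(\dist(\wh z_e,V_{A\setminus X})/\dist(\wh z_e,V_A)\big)\geq0 .
\]
Adding an edge $e\in X$ increases it by a number in $[0,21\lambda]$. Since $\psi_X(\calE\setminus X)=0$, we get $\psi_X(\calE)\leq21\lambda|X|$. Hence $\Psi_2(\calE)\leq21|\calE|$.
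\end{proof}

\begin{definition}
A set $S\subset A$ is \emph{cheap} in $A$ if $|S|+\Psi(A)-\Psi(A\setminus S)\leq25\lambda$.
\end{definition}

\begin{lemma}\label{cheap}
Let $S$ be cheap in $A$.

(i) We have $q(\xi)\leq25\lambda^3|\xi|^2$ for all $\xi\in W(A,S)$.

(ii) If a straight walk of length $3\ell$ has distinct vertices and all its edges in $A$, then none of its middle $\ell$ edges belongs to $S$.
\end{lemma}

\begin{proof}
Removing $S$ lowers each $\Psi_i$ by at most $25\lambda$. It lowers $\Psi_1$ by $\lambda^{-2}\tr(q|_{W(A,S)})$, which gives (i). Each middle edge in (ii) lies on $\ell>25\lambda$ distinct straight walks of length $\ell$ in $A$, which gives (ii).
\end{proof}

Part (i) does not automatically extend to the union of two cheap sets, because the two subspaces may form a small angle. The role of $\Psi_2$ is to make this rare.

\begin{lemma}\label{spread}
Let $B\subset A$, and let $\mu$ be a probability measure on a finite set $T$. Suppose that sets $S(t)$, $t\in T$, satisfy $A\setminus B\subset S(t)\subset A$ and
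\begin{equation}\label{spr}
\mu\{t:U\subset S(t)\}\leq R^{-|U|}\qquad\text{for all }U\subset B .
\end{equation}
Suppose that $S(s)$ is cheap in $A$. Then for all $t$ such that $S(t)$ is cheap in $A$, apart from a set of measure at most $\lambda^{-2}$,
\begin{equation}\label{pair}
q(\xi)\leq100\lambda^3|\xi|^2\qquad\text{for all }\xi\in W(A,S(s)\cup S(t)).
\end{equation}
\end{lemma}

\begin{proof}
Put $U_t=S(t)\cap B$, so that $A\setminus S(t)=B\setminus U_t$. Let $T'$ be the set of $t$ such that $S(t)$ is cheap and there are unit vectors in $W(B,U_s)$ and $W(B,U_t)$ with scalar product greater than $1/2$.

Suppose that $S(t)$ is cheap and $t\notin T'$. Any $\xi$ in \eqref{pair} can be written as $\xi_0+\xi_1+\xi_2$, with $\xi_0\in W(A,A\setminus B)$, $\xi_1\in W(B,U_s)$ and $\xi_2\in W(B,U_t)$. The vector $\xi_0$ is orthogonal to the other two, so
\[
|\xi|^2\geq|\xi_0|^2+|\xi_1|^2+|\xi_2|^2-|\xi_1||\xi_2|\geq\tfrac12\big(|\xi_0+\xi_1|^2+|\xi_2|^2\big).
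\]
Since $\xi_0+\xi_1\in W(A,S(s))$ and $\xi_2\in W(A,S(t))$, Lemma \ref{cheap} (i) gives \eqref{pair}.

It remains to show that $\mu(T')\leq\lambda^{-2}$. Assume the contrary, and let
\[
Z=\sum_{t\in T'}\mu(t)\lambda^{3|U_t|}\mathbf 1_{\{U_t\subset X\}} .
\]
Then $\E Z=\mu(T')$. Using \eqref{spr} and $|U_t|\leq25\lambda$, we obtain
\begin{align*}
\E Z^2&=\sum_{t,t'\in T'}\mu(t)\mu(t')\lambda^{3|U_t\cap U_{t'}|}
\leq\mu(T')^2+\sum_{t\in T'}\mu(t)\sum_{\emptyset\neq U\subset U_t}(\lambda^3/R)^{|U|}\\
&\leq\mu(T')^2+\mu(T')\big((1+\lambda^3/R)^{25\lambda}-1\big)\leq2\mu(T')^2 .
\end{align*}
So $Z>0$ with probability at least $1/2$. The probability that $X$ meets $U_s$ is at most $25\lambda^{-2}$. Hence, with probability at least $1/3$, the set $Y=X\cap B$ is disjoint from $U_s$ and contains $U_t$ for some $t\in T'$. Consider such an $X$.

For $U\subset B$, let $g(U)$ be the Gram determinant of the vectors indexed by $U$ in the dual basis of $V_B$. Jacobi's identity for minors of an inverse matrix says that $\det G_{B\setminus U}=g(U)\det G_B$. By monotonicity,
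\[
\psi_X(A)-\psi_X(A\setminus S(s))\geq\psi_X(B)-\psi_X(B\setminus U_s)=-\log\frac{g(U_s\cup Y)}{g(U_s)g(Y)} .
\]
The last fraction is the product of the squared sines of the principal angles between $W(B,U_s)$ and $W(B,Y)$. It is at most $3/4$, because $W(B,Y)\supset W(B,U_t)$. For every other $X$, the left side is nonnegative. So removing $S(s)$ lowers $\Psi_2$ by at least $\frac13\lambda^2\log\frac43>25\lambda$, and $S(s)$ is not cheap. This is a contradiction.
\end{proof}

\section{Collision number estimate}\label{count}

Fix an evolution with $N$ collisions. For a nonempty set $T\subset[0,N]$, let $A(T)$ be the set of edges that fire in $[\min T,\max T]$. Put $p_T(t)=\max_{e\in A(T)}|y_e(t)|$, with the maximum over the empty set equal to $0$, and define
\begin{align*}
B(T)&=\{e\in A(T):|y_e(t)|<n^{-20}p_T(t)\text{ for some }t\in T\},\\
\Phi(T)&=(|A(T)|+|B(T)|)\log R+\Psi(A(T)).
\end{align*}
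All of $A(T)$, $p_T(t)$, $B(T)$ and $\Phi(T)$ are nondecreasing in $T$, and $\Phi$ vanishes on singletons.

Choose $T$ so as to maximize $\log|T|-\Phi(T)$. We will show that $|T|=1$, so in the next three lemmas we assume that $|T|\geq2$. Write $A=A(T)$, $B=B(T)$, $p=p_T$, and let $\Omega$ be the total impulse in $[\min T,\max T]$. For $t\in T$, let
\[
S(t)=\{e\in A:|y_e(t)|\geq n^{-20}p(t)\}.
\]
Then $A\setminus B\subset S(t)$. Let $\mu$ be the uniform probability measure on $T$. By the choice of $T$,
\begin{equation}\label{extremal}
\mu(T')\leq\exp(\Phi(T')-\Phi(T))\qquad\text{for all nonempty }T'\subset T .
\end{equation}

\begin{lemma}\label{props}
(i) If some edge of $A$ does not fire in an interval $I$, then $\mu(I)\leq1/R$.

(ii) Condition \eqref{spr} holds.

(iii) The set of $t\in T$ such that $S(t)$ is not cheap in $A$ has measure at most $1/n$.
\end{lemma}

\begin{proof}
For (i), apply \eqref{extremal} to $T\cap I$. For (ii), let $T'=\{t\in T:U\subset S(t)\}$ and suppose that it is nonempty. Since $p_{T'}\leq p$, we have $B(T')\subset B\setminus U$, and \eqref{extremal} applies.

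For (iii), use Lemma \ref{cover} (i) to partition $[\min T,\max T]$ into at most $n^{24}$ intervals, each with total impulse less than $\Omega/(8n^{23})$. Let $I$ be one of them and let $t\in T\cap I$. By \eqref{scale} and Lemma \ref{cover} (ii), no edge of $S(t)$ fires in $I$. So $A(T\cap I)\subset A\setminus S(t)$. If $S(t)$ is not cheap, then \eqref{extremal} gives $\mu(I)\leq e^{-25\lambda}=n^{-25}$. Summing over the intervals proves (iii).
\end{proof}

\begin{lemma}\label{window}
After multiplying all pseudo-velocities by a positive constant, we can find $T_1\subset T$ with $\mu(T_1)\geq1/(7\lambda)$ such that the following holds. For every $r\in T_1$, the set $S(r)$ is cheap in $A$ and $1\leq p(r)<2$. If $s=\min T_1$, $t=\max T_1$, $\omega=\omega(s,t)$ and $u=v(t)-v(s)$, then
\begin{equation}\label{bounds}
q(u)\leq C\lambda^{10},\qquad\max_e\omega_e\leq C\lambda^6,\qquad\max_{r\in[s,t]}|v(r)-v(s)|^2\leq C\lambda^7 .
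\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scale}, the values of $p$ on $T$ lie in at most $5\lambda$ intervals $[2^j,2^{j+1})$. By Lemma \ref{props} (iii), for some $j$ the set $T_0$ of $r\in T$ with $S(r)$ cheap and $p(r)\in[2^j,2^{j+1})$ has measure at least $1/(6\lambda)$. Rescale so that $j=0$. Then $\Omega\leq16n^3$.

Let $s=\min T_0$, and let $t$ be the last element of $T_0$ for which \eqref{pair} holds. Put $T_1=T_0\cap[s,t]$. By Lemma \ref{spread}, $\mu(T_1)\geq1/(6\lambda)-\lambda^{-2}\geq1/(7\lambda)$.

Let $\wh u=\sum_e\omega_e\wh z_e=(u,n^{-10}\omega)$. This vector belongs to $V_A$, and $|\wh u|\leq|u|+1$. For $e$ in $A'=A\setminus(S(s)\cup S(t))$,
\[
|\wh z_e\cdot\wh u|=|y_e(t)-y_e(s)+n^{-20}\omega_e|\leq20n^{-17}.
\]
The eigenvalues of $G_{A'}$ are at least $n^{-20}$. So the projection $\zeta$ of $\wh u$ on $V_{A'}$ satisfies $|\zeta|^2\leq n^{20}|\calE|(20n^{-17})^2\leq Cn^{-13}$. Hence $q(\zeta)\leq|\zeta|^2\tr q\leq1$. Applying \eqref{pair} to $\wh u-\zeta$, and then using \eqref{maxstress}, we get
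\begin{equation}\label{boot}
q(u)\leq C\lambda^3(|u|+1)^2,\qquad\max_e\omega_e\leq C\lambda^{5/2}(|u|+1).
\end{equation}

Since $|S(s)|\leq25\lambda$ and $p(s)<2$, we have $\sum_{e\in A}|y_e(s)|\leq C\lambda$. For $r\in[s,t]$ we have $\omega(s,r)\leq\omega$ coordinatewise, so \eqref{energy} gives
\begin{equation}\label{boot2}
|v(r)-v(s)|^2\leq C\lambda\max_e\omega_e .
\end{equation}
Taking $r=t$ yields $|u|^2\leq C\lambda^{7/2}(|u|+1)$, and so $|u|\leq C\lambda^{7/2}$. Now \eqref{bounds} follows from \eqref{boot} and \eqref{boot2}.
\end{proof}

We keep the notation of this lemma. Call a ball $i$ \emph{exceptional} if it is a junction of $\omega$, or $|u_i|>\beta$, or it is an endpoint of an edge of $S(s)$.

\begin{lemma}\label{site}
There are $r\in T_1$ and $e\in A$ such that $|y_e(r)|\geq1$ and no straight walk of length at most $2\ell$ starting at an endpoint of $e$ contains an exceptional ball. Here walks of length $0$ are included.
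\end{lemma}

\begin{proof}
By Proposition \ref{few} and \eqref{bounds}, there are at most $C\lambda^{93}+C\lambda^{31}+50\lambda$ exceptional balls. By Section \ref{kiss}, the condition on walks therefore fails for at most $C\ell\lambda^{93}\leq C\lambda^{101}$ edges.

Fix any $e\in A$. Only $e$ and the edges adjacent to it affect $y_e$. So by \eqref{bounds}, the total variation of $y_e$ on $[s,t]$ is at most $C\lambda^6$. By Lemma \ref{cover}, the times $r\in[s,t]$ with $|y_e(r)|\geq1$ are covered by $C\lambda^6$ intervals in which $e$ does not fire. By Lemma \ref{props} (i), these times have measure at most $C\lambda^6/R$.

Summed over the edges for which the condition fails, this is at most $C\lambda^{107}/R=C\lambda^{-2}$, which is less than $\mu(T_1)$. Take any remaining $r\in T_1$, and an edge $e\in A$ with $|y_e(r)|=p(r)$.
\end{proof}

\begin{theorem}\label{final}
For $n\geq n_0(d)$, every evolution of $n$ pinned balls in $\R^d$ satisfies $N\leq(\log n)^{110\tau_dn}$.
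\end{theorem}

\begin{proof}
Suppose that $|T|\geq2$. Take $r$ and $e$ from Lemma \ref{site}, and let $w=v(r)-v(s)$. This is the resultant of $\omega'=\omega(s,r)\leq\omega$.

The endpoints of $e$ are not exceptional, so $e\notin S(s)$ and $|z_e\cdot w|\geq1-2n^{-20}$. Hence one endpoint $i_0$ of $e$ satisfies $|w_{i_0}|\geq1/4$. By \eqref{balance}, some edge $(i_0,i_1)$ has $\omega_{i_0i_1}\geq\omega'_{i_0i_1}\geq c_1:=1/(4\tau_d)$.

We extend this edge to a long straight walk. Suppose that $\omega_{ij}\geq c_1/2$ and that $j$ is not exceptional. Then $|u_j|\leq\beta$, and $j$ has at most two heavy edges. By \eqref{balance}, it has exactly one heavy edge $(j,k)$ other than $(i,j)$, and $|\omega_{ij}\nu_{ij}-\omega_{jk}\nu_{jk}|\leq C\beta$. Consequently,
\[
|\omega_{ij}-\omega_{jk}|\leq C\beta,\qquad|\nu_{ij}-\nu_{jk}|\leq C\beta .
\]
We repeat this step in both directions, starting from $(i_0,i_1)$. By Lemma \ref{site}, we meet no exceptional ball within $2\ell$ steps of $i_0$. The stress stays above $c_1/2$, because $\ell\beta\leq2\lambda^{-4}$.

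We obtain a straight walk $i_{-\ell},\dots,i_{2\ell}$ of nonexceptional balls. Its edges $f_k=(i_k,i_{k+1})$ are heavy, so they belong to $A$. Their directions $\nu_k=\nu_{i_ki_{k+1}}$ satisfy $|\nu_{k+1}-\nu_k|\leq C\beta$. All the directions are within $C\lambda^{-4}$ of $\nu_0$, so the vertices are distinct.

The only heavy edges at $i_0$ are $f_{-1}$ and $f_0$, and $\omega'\leq\omega$. So \eqref{balance} gives
\[
\big|\sqrt2\,w_{i_0}-\omega'_{f_{-1}}\nu_{-1}+\omega'_{f_0}\nu_0\big|\leq C\beta .
\]
By \eqref{bounds}, $w_{i_0}$ is within distance $C\lambda^6\beta$ of the line $\R\nu_0$. Therefore $|w_{i_0}\cdot\nu_0|\geq1/5$.

Let $0\leq k<\ell$. Since $S(r)$ is cheap, Lemma \ref{cheap} (ii) shows that $f_k\notin S(r)$. Since $i_k$ is not exceptional, $f_k\notin S(s)$. Thus $|z_{f_k}\cdot w|\leq4n^{-20}$. Together with \eqref{bounds}, this gives
\[
|w_{i_{k+1}}\cdot\nu_{k+1}-w_{i_k}\cdot\nu_k|\leq|w|\,|\nu_{k+1}-\nu_k|+\sqrt2\,|z_{f_k}\cdot w|\leq C\lambda^{-17/2}.
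\]
The sum of these $\ell$ errors is at most $C\lambda^{-1/2}$. So $|w_{i_k}|\geq1/10$ for $0\leq k\leq\ell$, and $|w|^2\geq\lambda^8/100$. This contradicts \eqref{bounds}.

We have shown that $|T|=1$, so the maximum of $\log|T|-\Phi(T)$ is $0$. Evaluating this expression on the set of all times and using Lemma \ref{psi}, we get
\[
\log(N+1)\leq\Phi([0,N])\leq2|\calE|\log R+Cn\leq109\,\tau_dn\log\lambda+Cn .
\]
For large $n$, this is at most $110\,\tau_dn\log\log n$.
\end{proof}

\begin{corollary}\label{cor}
Let $K(n,d)$ be the largest number of collisions of $n$ pinned balls in $\R^d$. Let $K_{\rm tree}(n,d)$ be the same maximum over configurations whose graph of contacts is a tree. For all $d\geq2$ and $n\geq3$,
\[
2^{\lfloor n/2\rfloor}\leq K(n,d)\leq e^{C(d)\,n\log\log n},\qquad
2^{\lfloor n/2\rfloor}\leq K_{\rm tree}(n,d)\leq2^{40n}.
\]
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{final}, from Proposition \ref{crude} for $n<n_0(d)$, and from Theorem \ref{tree}.

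The lower bounds are known. Adapting \cite{BI}, Qiu \cite[Sections 2--4]{Qiu} constructs, for each $n\geq3$, a configuration of $n$ discs whose graph of contacts is a tree, together with a billiard trajectory in the cone $\{\xi:z_e\cdot\xi\geq0\text{ for all }e\in\calE\}$ that has at least $2^{\lfloor n/2\rfloor}$ reflections, each in a single wall. The successive velocities of this trajectory form an evolution of pinned discs. The same configuration can be placed in $\R^d$.
\end{proof}

\begin{remark}
(i) Whether $K(n,d)\leq C(d)^n$ remains open. Our argument spends a power of $\log n$ on each edge. Some of these logarithms enter through Lemma \ref{square}, and logarithmic losses of this kind cannot be avoided for general orthonormal systems (see \cite{KS}). We do not know whether they reflect the behavior of any system of balls.

(ii) The constants $110$ and $40$ have not been optimized, and $n_0(d)$ is very large. For smaller $n$, Proposition \ref{crude} gives $N<(8n^3+1)^l$, with $l$ as in \eqref{bdbound}. Since $l\geq3$, this is smaller than \eqref{bdbound} for all $n\geq3$ and $d\geq2$.

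(iii) We make no claim about moving balls. For them the vectors $z_e$ depend on time, so $y_e$ changes between collisions, and the proof of Lemma \ref{window} does not carry over. It is natural to ask whether the logarithm of the bound in \cite{Bur} can also be reduced to $o(n\log n)$.
\end{remark}

\end{document}
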